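\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\seq}[1]{\langle #1\rangle}
\newcommand{\cost}{\mathbf{c}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\leT}{\le_{\mathrm{T}}}
\newcommand{\rest}{\mathbin{\upharpoonright}}

\begin{document}

\title{Characterising $k/n$-bases by majority vote}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A set is a $k/n$-base if it is computable from any $k$ of the $n$ columns of some Martin-L\"of random sequence. Greenberg, Miller, and Nies showed that the sequence can be taken to be Chaitin's $\Omega$, that the $k/n$-bases are the sets obeying the cost function $(\Omega_s-\Omega_x)^{k/n}$, and that they form a $\Sigma^0_3$ ideal generated by its c.e.\ elements. We give a short proof of this theorem and of its extension to arbitrary families of projections. A base is approximated by a majority vote among oracles, and the cost of the approximation is bounded by a telescoping sum. The proof needs no theory of $K$-triviality, no Lebesgue density, and no reduction to the c.e.\ case.
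\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two people who toss coins in separate rooms should not come away with any shared knowledge that they could not have obtained without the coins. With probability one, they do not. Martin-L\"of randomness, however, leaves room for exceptions: the two members of a random pair may compute the same noncomputable set.\footnote{Throughout, ``random'' is short for ``Martin-L\"of random''.} A set shared in this way must be $K$-trivial (Hirschfeldt, Nies, and Stephan~\cite{HNS}), and some $K$-trivial sets cannot be shared (Bienvenu et al.~\cite{BGKNT}). Greenberg, Miller, and Nies~\cite{GMN} determined exactly which sets can, in the following more general setting.

For a tuple $Z=(Z_1,\dots,Z_n)\in(2^\omega)^n$ and $F\subseteq\{1,\dots,n\}$, write $Z_F=(Z_i)_{i\in F}$. The \emph{$n$-columns} of $X\in 2^\omega$ are the entries of the tuple $\bar X$ given by $\bar X_i(j)=X(nj+i-1)$.

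\begin{definition}[\cite{GMN}]
Let $\F$ be a nonempty family of subsets of $\{1,\dots,n\}$. A set $A$ is an \emph{$\F$-base} if some random $Z\in(2^\omega)^n$ satisfies $A\leT Z_F$ for every $F\in\F$. When $\F$ consists of all the $k$-element subsets, $A$ is called a \emph{$k/n$-base}.
\end{definition}

Their main theorem describes these sets by how little their computable approximations need to change. The relevant definitions are recalled in Section~\ref{sec:cost}.

\begin{theorem}[{\cite[Theorem 1.3]{GMN}}]\label{thm:main}
For $1\le k<n$ and any set $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is a $k/n$-base;
\item every choice of $k$ of the $n$-columns of $\Omega$ computes $A$;
\item $A$ obeys the cost function $\cost_{\Omega,k/n}(x,s)=(\Omega_s-\Omega_x)^{k/n}$.
\end{enumerate}
The degrees of these sets form a $\Sigma^0_3$ ideal, generated by its c.e.\ elements.
\end{theorem}

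In particular, the class depends only on the ratio $k/n$, and the halves of $\Omega$ form an exact pair for the ideal of $1/2$-bases.

For a general family the exponent is found by linear programming. A \emph{normalised weighting} of $\F$ is a choice of reals $\lambda_F\ge0$, for $F\in\F$, with $\sum_{F\ni i}\lambda_F\le1$ for each $i\le n$. Let $\|\F\|$ be the supremum of the total weight $\sum_F\lambda_F$ over all such weightings.

\begin{theorem}[{\cite[Theorem 4.6]{GMN}}]\label{thm:F}
If $1<\|\F\|<\infty$, then the $\F$-bases are exactly the sets that obey $\cost_{\Omega,1/\|\F\|}$.
\end{theorem}

The purpose of this paper is to give a simpler proof of these theorems. The difficult implication is that a base obeys the cost function. The proof in~\cite{GMN} starts from the facts that a base is $K$-trivial, and that $K$-trivial sets are low for randomness and obey $\cost_{\Omega,1}$ \cite{HNS,Nies05,Nies17}. A ``hungry sets'' construction gives a weak form of obedience, a refinement of which yields a c.e.\ base above the given one. A second construction, with ``ravenous sets'' that are repeatedly refilled, shows that c.e.\ bases obey the cost function. Its verification relies on difference tests, Lebesgue density, and LR-hardness. Finally, obedience is shown to pass downwards under Turing reducibility. Later work on fragments of $\Omega$ by Greenberg, Miller, Nies, and Turetsky~\cite{GMNT} also treats c.e.\ sets by ravenous sets, and reaches the general case through the golden run method. The same two steps appear in~\cite{GNT}.

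We instead approximate an arbitrary base $A$ directly, by letting the oracles vote. Let $a(x)$ be the mass of the oracles that compute $A$ correctly up to and including $x$, and let $d(y)$ be the mass of those whose first mistake is at $y$. With $p=k/n$, we show that for some $\gamma>0$,
\[
a(x)\ \ge\ \gamma\Big((\Omega-\Omega_x)+\sum_{y\ge x}d(y)\Big)^{p}.
\]
The new point is the presence of the sum on the right. Since $p<1$, it forces $a(x)$, for large $x$, to exceed all the dissent from $x$ onwards by a multiple of $(\Omega-\Omega_x)^p$. We accept only guesses at $A$ that display such a lead. When a guess is abandoned, its supporters become dissenters, and so the total dissent rises by a multiple of the cost of the change. As the total dissent is bounded, so is the total cost.

The ingredients of this argument have known sources. Lemma~\ref{lem:hungry} is the hungry sets argument of~\cite{HNS}, in the form sketched in \cite[Section 3.1]{GMN}, run along a single path. The use of a projection inequality, and the plan of charging changes to oracles that turn out to be wrong, come from~\cite{GMN}. Lemma~\ref{lem:proj} is a case of Finner's inequality~\cite{Finner}, with its usual proof. Weighing the strings that branch off $A$ is an idea from the proof of \cite[Lemma 3.2]{GMNT}, where it is combined with the golden run. Voting among oracles goes back to de Leeuw, Moore, Shannon, and Shapiro~\cite{LMSS}. The easier arguments in Sections~\ref{sec:cost} and~\ref{sec:F} are condensed versions of those in \cite{BGKNT,GMN,NiesBook}.

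Section~\ref{sec:cost} reduces Theorem~\ref{thm:main} to the difficult implication, which is proved in Section~\ref{sec:vote}. Section~\ref{sec:F} completes the proof of Theorem~\ref{thm:F}. Section~\ref{sec:more}, which is not needed for either theorem, recovers two further known characterisations. We do not revisit the applications in~\cite{GMN}, such as those to robust computability.

\section{Cost functions and the columns of \texorpdfstring{$\Omega$}{Omega}}\label{sec:cost}

We write $\mu$ for the uniform measure on any finite power of $2^\omega$, and identify tuples with their joins. We use two textbook facts about randomness relative to an oracle $B$; see \cite[Chapter 3]{NiesBook}.
\begin{itemize}
\item \emph{Van Lambalgen's theorem.} A pair $(X,Y)$ is $B$-random if and only if $X$ is $B$-random and $Y$ is $(B\oplus X)$-random.
\item \emph{Solovay's criterion.} If a sequence of uniformly $B$-c.e.\ open sets has summable measures, then a $B$-random point lies in only finitely many of its terms.
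\end{itemize}

Fix a left-c.e.\ random real $\Omega\in(0,1)$, identified with its binary expansion, and a computable nondecreasing sequence of rationals $\Omega_s\ge 0$ converging to it. Since $\Omega$ is irrational, $\Omega_s<\Omega$ for all $s$. For rational $p\in(0,1]$, let $\cost_{\Omega,p}(x,s)=(\Omega_s-\Omega_x)^p$ if $x<s$, and $\cost_{\Omega,p}(x,s)=0$ otherwise.

\begin{definition}[\cite{NiesBook}]
Given a computable approximation $\seq{A_s}$ and a stage $s>0$ with $A_s\ne A_{s-1}$, let $x_s$ be the least place where these two sets differ. The \emph{cost} of this stage is $\cost_{\Omega,p}(x_s,s)$; other stages cost nothing. A set \emph{obeys} $\cost_{\Omega,p}$ if it has a computable approximation whose total cost is finite.
\end{definition}

\subsection{Computing from the columns of \texorpdfstring{$\Omega$}{Omega}}

Fix $F\subseteq\{1,\dots,n\}$ of size $k\ge1$.

\begin{lemma}\label{lem:W}
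There are uniformly c.e.\ open sets $W_{x,s}\subseteq(2^\omega)^F$ such that:
\begin{enumerate}
\item[(a)] $W_{x,s}\subseteq W_{y,t}$ whenever $y\le x$ and $s\le t$;
\item[(b)] for each $x$, we have $\bar\Omega_F\in W_{x,s}$ for all large $s$;
\item[(c)] $\mu(W_{x,s})\le 3\cdot2^k\,\cost_{\Omega,k/n}(x,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let
\[
W_{x,s}=\{\bar X_F : X\in2^\omega \text{ and } \Omega_x<0.X<2\Omega_s-\Omega_x\}.
\]
These are projections of uniformly c.e.\ open sets, and so are uniformly c.e.\ open. Part (a) is clear, and (b) holds because $\Omega_x<\Omega<2\Omega-\Omega_x$.

For (c), let $\eta=\Omega_s-\Omega_x$. If $\eta\le0$, then $W_{x,s}$ is empty. Otherwise choose $\ell\ge0$ with $2^{-n(\ell+1)}<\eta\le2^{-n\ell}$. As $0.X$ ranges over an open interval of length $2\eta$, the string $X\rest n\ell$ takes at most three values, each of which fixes $k\ell$ bits of $\bar X_F$. Hence $\mu(W_{x,s})\le3\cdot2^{-k\ell}\le3\cdot2^k\eta^{k/n}$.
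\end{proof}

\begin{proposition}\label{prop:easy}
If $A$ obeys $\cost_{\Omega,k/n}$, then $A\leT\bar\Omega_F$.
\end{proposition}

\begin{proof}
Let $\seq{A_s}$ approximate $A$ with finite total cost. By (c), the sets $W_{x_t,t}$ have summable measures. Since $\bar\Omega_F$ is random, there is an $s^*$ such that it lies in none of them with $t>s^*$. Given $x$, use $\bar\Omega_F$ to find an $s\ge s^*$ with $\bar\Omega_F\in W_{x,s}$. If the approximation changed at $x$ at a stage $t>s$, then $x_t\le x$, and (a) would give $\bar\Omega_F\in W_{x_t,t}$. So $A(x)=A_s(x)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}

In the next section we prove the following.

\begin{proposition}\label{prop:hard}
Let $p\in(0,1)$ be rational, and suppose that $\F$ has a normalised weighting of total weight $1/p$. Then every $\F$-base obeys $\cost_{\Omega,p}$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
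The implication (3)$\to$(2) is Proposition~\ref{prop:easy}, and (2)$\to$(1) holds because $\Omega$ is random. Giving each $k$-element set the weight $1/\binom{n-1}{k-1}$ defines a normalised weighting of total weight $n/k$, so Proposition~\ref{prop:hard} gives (1)$\to$(3).

By (2), the $k/n$-bases form an intersection of lower cones, and hence an ideal.

Let $\seq{A_s}$ approximate $A$ with finite total cost, and fix a pairing function with $\seq{x,j}\ge x$. Enumerate $\seq{x,j}$ into a set $C$ at the stage at which the guess at $A(x)$ changes for the $j$th time. Then $C$ computes the number of changes at $x$, so $A\leT C$. Every number entering $C$ at stage $s$ is at least $x_s$, so this enumeration costs no more than $\seq{A_s}$ does. By (3), $C$ is a c.e.\ member of the ideal.

Finally, a computable sequence of sets with finite total cost must converge: a change at $x$ at stage $s$ costs at least $\cost_{\Omega,k/n}(x,s)$, which has a positive limit in $s$. So (3) holds if and only if there are $e$ and $N$ such that $\varphi_e$ is a total $\{0,1\}$-valued function of $(x,s)$, all partial sums of its cost are at most $N$, and
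\[
(\forall x)(\forall t)(\exists s>t)\ \varphi_e(x,s)=A(x).
\]
This is a $\Sigma^0_3$ property of $A$. If $A$ is given by an index for a computable enumeration or approximation, then replacing $A(x)$ by its stage $s$ value gives a $\Sigma^0_3$ property of the index.
\end{proof}

\section{Bases and majority votes}\label{sec:vote}

The estimate described in the introduction comes from bounding, from both sides, the measure of the set of tuples all of whose relevant projections compute a given initial segment of $A$. This set cannot be too small, since it contains an $A$-random point. It cannot be too large compared with its projections. We begin with these two bounds.

\subsection{Hungry sets along a single path}

\begin{lemma}\label{lem:hungry}
Let $V_0\supseteq V_1\supseteq\cdots$ be uniformly $A$-c.e.\ open sets, all containing an $A$-random point $Z$. Let $\seq{\beta_s}$ be an $A$-computable nondecreasing sequence of rationals with a finite limit $\beta$. Then there is an $\epsilon>0$ such that $\mu(V_x)\ge\epsilon(\beta-\beta_x)$ for all $x$.
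\end{lemma}

\begin{proof}
By rounding up, obtain an $A$-computable sequence of positive dyadic rationals $w_s\ge\beta_{s+1}-\beta_s$ with a finite sum $w$.

For each $\epsilon$ of the form $2^{-j}$, we use $A$ to fill disjoint open sets $G_0,G_1,\dots$, one after another. Suppose that $G_0,\dots,G_{s-1}$ are full and clopen. Enumerate the open set $V_s\smallsetminus\bigcup_{t<s}G_t$ into $G_s$, one clopen piece at a time, until $\mu(G_s)=\epsilon w_s$, trimming the last piece if necessary. If this happens, then $G_s$ is \emph{full}, and we move on to $G_{s+1}$. If it never happens, then the later sets stay empty, and $V_s\subseteq\bigcup_{t\le s}G_t$.

The union $\bigcup_sG_s$ is $A$-c.e.\ open uniformly in $\epsilon$, and has measure at most $\epsilon w$. Since $Z$ is $A$-random, there is an $\epsilon$ for which the union omits $Z$. For this $\epsilon$ the union covers no $V_s$, so every $G_s$ becomes full. As $V_x$ includes $G_s$ for all $s\ge x$, we get $\mu(V_x)\ge\epsilon\sum_{s\ge x}w_s\ge\epsilon(\beta-\beta_x)$.
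\end{proof}

\subsection{The projection inequality}

\begin{lemma}\label{lem:proj}
Let $\seq{\lambda_F}$ be a normalised weighting of $\F$. For $F\in\F$, let $U_F\subseteq(2^\omega)^n$ be a Borel set that depends only on the coordinates in $F$. Then
\[
\mu\Big(\bigcap_{F\in\F}U_F\Big)\le\prod_{F\in\F}\mu(U_F)^{\lambda_F},
\]
where $0^0=1$.
\end{lemma}

\begin{proof}
We may discard the sets of weight $0$. Let $E_i$ denote integration over the $i$th coordinate. If each $f_F$ is a Borel function into $[0,1]$ that depends only on the coordinates in $F$, then
\[
E_i\prod_Ff_F^{\lambda_F}\le\prod_F(E_if_F)^{\lambda_F}.
\]
Indeed, the factors with $i\notin F$ are constant in the $i$th coordinate. The exponents of the others sum to at most $1$, so H\"older's inequality on a probability space applies to them. The function $E_if_F$ again depends only on the coordinates in $F$. Now start with the characteristic functions of the sets $U_F$, and apply $E_1,\dots,E_n$ in turn.
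\end{proof}

\subsection{Agreement and dissent}\label{sub:votes}

Let $\seq{\Phi_F}_{F\in\F}$ be Turing functionals. For a binary string $\sigma$, let
\[
U_F(\sigma)=\{X\in(2^\omega)^n:\Phi_F(X_F)\succeq\sigma\}
\qquad\text{and}\qquad
m(\sigma)=\sum_{F\in\F}\mu(U_F(\sigma)).
\]
We regard $m(\sigma)$ as the vote for $\sigma$. The \emph{agreement} with a set $B$ at $x$, and the \emph{dissent} from $B$ at $x$, are
\[
a(B,x)=m\big(B\rest(x+1)\big)
\qquad\text{and}\qquad
d(B,x)=m\big((B\rest x)^\frown(1-B(x))\big).
\]
The sets $U_F(\sigma)$ are uniformly c.e.\ open, so $m(\sigma)$ is the limit of a nondecreasing sequence of rationals $m_t(\sigma)\ge0$, computable uniformly in $\sigma$. Define $a_t$ and $d_t$ from $m_t$ in the same way.

Two properties will be used. First, the strings that branch off $B$ are pairwise incomparable, so for each $F$ the corresponding sets $U_F(\sigma)$ are disjoint. Hence
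\begin{equation}\label{eq:bounded}
\sum_y d(B,y)\le|\F|.
\end{equation}
Second, if $B$ and $C$ first differ at $x$, then by definition
\begin{equation}\label{eq:switch}
d_t(C,x)=a_t(B,x),\qquad\text{and}\qquad d_t(C,y)=d_t(B,y)\ \text{ for all }y<x.
\end{equation}

For a set $A$, let
\[
r(A,x)=(\Omega-\Omega_x)+\sum_{y\ge x}d(A,y).
\]
This is positive, and by \eqref{eq:bounded} it tends to $0$ as $x\to\infty$.

\begin{lemma}\label{lem:estimate}
Suppose that $\F$ has a normalised weighting $\seq{\lambda_F}$ of total weight $1/p>1$, that $Z$ is random, and that $\Phi_F(Z_F)=A$ for all $F\in\F$. Then there is a $\gamma>0$ such that $a(A,x)\ge\gamma\, r(A,x)^p$ for all $x$.
\end{lemma}

\begin{proof}
We first check that $Z$ is $A$-random, following Hirschfeldt et al.~\cite{HJKS}. Let $i\le n$. Since the total weight exceeds $1$, some $F\in\F$ omits $i$. So $(Z_j)_{j\ne i}$ computes $A\oplus Z_1\oplus\dots\oplus Z_{i-1}$, and by van Lambalgen's theorem $Z_i$ is random relative to this join. By induction on $i$, using van Lambalgen's theorem relative to $A$, each tuple $(Z_1,\dots,Z_i)$ is $A$-random.

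We can therefore apply Lemma~\ref{lem:hungry} to
\[
V_x=\bigcap_{F\in\F}U_F\big(A\rest(x+1)\big)
\qquad\text{and}\qquad
\beta_s=\Omega_s+\sum_{y<s}d_s(A,y).
\]
Here $\beta=\Omega+\sum_yd(A,y)$ is finite, and $\beta-\beta_x\ge r(A,x)$. Together with Lemma~\ref{lem:proj}, this gives an $\epsilon>0$ such that for all $x$,
\[
\epsilon\, r(A,x)\ \le\ \mu(V_x)\ \le\ \prod_{F\in\F}a(A,x)^{\lambda_F}\ =\ a(A,x)^{1/p}.
\]
Take $\gamma=\epsilon^p$.
\end{proof}

\subsection{The approximation}

The remaining step makes no use of randomness.

\begin{lemma}\label{lem:approx}
Let $p\in(0,1)$ be rational and $\gamma>0$. If $a(A,x)\ge\gamma\, r(A,x)^p$ for all $x$, then $A$ obeys $\cost_{\Omega,p}$.
\end{lemma}

\begin{proof}
Fix a positive rational $\delta\le\gamma/2$. Since $p<1$ and $r(A,x)\to0$, there is an $x^*$ such that $\delta\, r(A,x)^p>r(A,x)$ for all $x\ge x^*$. For such $x$ we have $a(A,x)>r(A,x)+\delta\, r(A,x)^p$, and so
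\begin{equation}\label{eq:lead}
a(A,x)>\sum_{y\ge x}d(A,y)+\delta\,(\Omega-\Omega_x)^p.
\end{equation}

We compute finite sets $A_s$ and numbers $t(0)<t(1)<\cdots$. At stage $s$, search for a finite set $A_s$ with $A_s\rest x^*=A\rest x^*$, and a number $t(s)$ larger than the earlier ones, such that
\begin{equation}\label{eq:guess}
a_{t(s)}(A_s,x)>\sum_{y=x}^{s}d_{t(s)}(A_s,y)+\delta\,\cost_{\Omega,p}(x,s+1)
\qquad\text{whenever }x^*\le x\le s.
\end{equation}
The search is effective, given the finite data $\delta$ and $A\rest x^*$. It halts because, by \eqref{eq:lead}, the set $A\cap[0,x^*+s]$ qualifies when $t(s)$ is large enough.

\smallskip
\emph{The sets $A_s$ converge to $A$.} Otherwise there is an $x\ge x^*$ such that for infinitely many $s\ge x$, the sets $A_s$ and $A$ first differ at $x$. For these $s$, \eqref{eq:switch} and \eqref{eq:guess} give
\[
d_{t(s)}(A,x)=a_{t(s)}(A_s,x)>d_{t(s)}(A_s,x)=a_{t(s)}(A,x).
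\]
In the limit $d(A,x)\ge a(A,x)$, contradicting \eqref{eq:lead}.

\smallskip
\emph{The total cost is finite.} Consider the total dissent at stage $s$,
\[
D_s=\sum_{y\le s}d_{t(s)}(A_s,y).
\]
If $A_s$ and $A_{s+1}$ agree on $[0,s]$, then stage $s+1$ costs nothing, and $D_{s+1}\ge D_s$. Otherwise they first differ at some $x\in[x^*,s]$, and \eqref{eq:switch} and \eqref{eq:guess} give
\begin{align*}
D_{s+1}\ \ge\ \sum_{y\le x}d_{t(s)}(A_{s+1},y)
&=\sum_{y<x}d_{t(s)}(A_s,y)+a_{t(s)}(A_s,x)\\
&>D_s+\delta\,\cost_{\Omega,p}(x,s+1).
\end{align*}
In both cases stage $s+1$ costs at most $(D_{s+1}-D_s)/\delta$. By \eqref{eq:bounded}, $0\le D_s\le|\F|$ for all $s$. So the total cost is at most $|\F|/\delta$.
\end{proof}

Proposition~\ref{prop:hard} follows at once from Lemmas~\ref{lem:estimate} and~\ref{lem:approx}. This completes the proof of Theorem~\ref{thm:main}.

\section{\texorpdfstring{$\F$}{F}-bases}\label{sec:F}

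Suppose that $1<\|\F\|<\infty$. The linear program defining $\|\F\|$ is then feasible and bounded, and it has rational coefficients. By linear programming duality (see \cite[Chapter 4]{BT}), it and its dual have rational optimal solutions of equal value. That is, $\|\F\|$ is rational, some normalised weighting has total weight $\|\F\|$, and there are rationals $u_1,\dots,u_n\ge0$ with
\[
\sum_{i\le n}u_i=\|\F\|
\qquad\text{and}\qquad
\sum_{i\in F}u_i\ge1\ \text{ for all }F\in\F.
\]

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $p=1/\|\F\|$. Every $\F$-base obeys $\cost_{\Omega,p}$ by Proposition~\ref{prop:hard}.

Conversely, suppose that $A$ obeys $\cost_{\Omega,p}$. Choose $N\ge1$ such that $Np$ and all the numbers $Npu_i$ are integers. Divide the $N$-columns of $\Omega$ into $n$ blocks, the $i$th of size $Npu_i$. If $u_i>0$, let $Z_i$ be the join of the $i$th block. Choose the remaining $Z_i$ to be jointly random relative to $\Omega$. Then $Z$ is random. For each $F\in\F$, the tuple $Z_F$ computes at least $Np$ of the $N$-columns of $\Omega$, and so computes $A$ by Proposition~\ref{prop:easy}.
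\end{proof}

\section{Consequences for \texorpdfstring{$K$}{K}-trivial sets}\label{sec:more}

Two other known characterisations mention $K$-triviality in their statements. Here, and only here, we use two theorems of Nies. If $A$ is $K$-trivial, then every random sequence is $A$-random~\cite{Nies05}; and the $K$-trivial sets are those that obey $\cost_{\Omega,1}$ \cite[Theorem 4.3]{Nies17}. Fix $1\le k<n$ and let $p=k/n$. Since $\cost_{\Omega,1}\le\cost_{\Omega,p}$, every $k/n$-base is $K$-trivial.

\subsection{Weak obedience}

Call $s$ an \emph{$x$-stage} of an approximation of $A$ if $x_s=x$ and $A_s\rest(x+1)=A\rest(x+1)$. The set $A$ \emph{weakly obeys} $\cost_{\Omega,p}$ if some computable approximation of $A$ has finite cost when, for each $x$, only the last $x$-stage (if any) is charged. This auxiliary notion appears as an additional clause in \cite[Theorems 2.18 and 4.6]{GMN}. For completeness we include its proof, which follows~\cite{GMN}.

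\begin{proposition}
A set obeys $\cost_{\Omega,p}$ if and only if it is $K$-trivial and weakly obeys $\cost_{\Omega,p}$.
\end{proposition}

\begin{proof}
Only the implication from right to left needs an argument. Let $\seq{A_s}$ witness the weak obedience of a $K$-trivial set $A$, let $|F|=k$, and take the sets $W_{x,s}$ of Lemma~\ref{lem:W}. Let $H_y$ be the union of the sets $W_{y,t}$ over all $y$-stages $t$. The sets $H_y$ are uniformly $A$-c.e.\ open, and by (a) and (c) their measures are summable. Since $\bar\Omega_F$ is $A$-random and each $y$ has only finitely many $y$-stages, there is an $s^*$ such that $\bar\Omega_F\notin W_{y,t}$ whenever $t>s^*$ is a $y$-stage.

Given $x$, find $s\ge s^*$ with $\bar\Omega_F\in W_{x,s}$. Suppose that $A_s(x)\ne A(x)$. Let $y\le x$ be the least place that changes after stage $s$, and let $t$ be the last stage at which it changes. Then $t$ is a $y$-stage and $\bar\Omega_F\in W_{y,t}$, a contradiction. So $A\leT\bar\Omega_F$ for every such $F$, and Theorem~\ref{thm:main} applies.
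\end{proof}

\subsection{A single choice of columns}

The voting argument also gives a short proof of the following result from~\cite{GMNT}.

\begin{proposition}
If $A$ is $K$-trivial and $A\leT\bar\Omega_F$ for some $F\subseteq\{1,\dots,n\}$ of size $k$, then $A$ is a $k/n$-base.
\end{proposition}

\begin{proof}
Use the notation of Section~\ref{sub:votes} for the family $\{F\}$, with $\Phi_F(\bar\Omega_F)=A$. Apply Lemma~\ref{lem:W} to the complement $F'$ of $F$, and let
\[
V_x=U_F\big(A\rest(x+1)\big)\cap\Big\{X: X_{F'}\in\bigcup_sW_{x,s}\Big\}.
\]
The sets $V_x$ are nested and contain the $A$-random point $\bar\Omega$. The two sets being intersected depend on disjoint sets of coordinates. So Lemma~\ref{lem:hungry}, with $\seq{\beta_s}$ as in the proof of Lemma~\ref{lem:estimate}, gives an $\epsilon>0$ with
\[
\epsilon\, r(A,x)\le\mu(V_x)\le3\cdot2^n\,a(A,x)\,(\Omega-\Omega_x)^{1-p}\le3\cdot2^n\,a(A,x)\,r(A,x)^{1-p}
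\]
for all $x$. By Lemma~\ref{lem:approx}, $A$ obeys $\cost_{\Omega,p}$, and so it is a $k/n$-base.
\end{proof}

\end{document}
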